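\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hA}{\hat{A}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Higher order embeddings of projective bundles]{Higher order embeddings of the projective bundles over Abelian varieties}
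\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ be the projectivization of an $IT^0$ vector bundle of rank at least two on an Abelian variety. L. Zhang proved that $|\OO_P(2)|$ has no base points and that $\OO_P(3)$ is very ample. For every $n\geq 2$ we find the largest $k$ such that $\OO_P(n)$ is $k$-very ample. It is $\min\{n,\delta(n-2)\}$, where $\delta$ is the least positive dimension of a principally polarized Abelian variety contained in $(P,\OO_P(1))$, and it is $n$ if there is no such variety (cf. Theorem \ref{key}). In particular, Ohbuchi's criterion for the very ampleness of $2L$ extends to projective bundles. For $n\geq 3$ we also find the largest $k$ when the bundle is only M-regular (cf. Theorem \ref{mreg}).
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\textbf{Conventions:} The ground field is $\CC$. Throughout, $A$ is an Abelian variety of positive dimension with dual $\hA$, normalized Poincar\'e bundle $\mathcal P$ and Fourier-Mukai transform $R\Phi_{\mathcal P}: D^b(A)\to D^b(\hA)$. We write $\hA$ additively, and a point $\xi\in\hA$ also stands for the corresponding line bundle and its pull-backs. Algebraic equivalence is written $\equiv$, and the empty set has codimension $\infty$. For a coherent sheaf $E$ on $A$ we put $\PP(E)=\mathrm{Proj}(\oplus_k\Sym^kE)$, with projection $\pi$ to $A$. Degrees of curves are taken with respect to $\OO(1)$. A \emph{line} is a line in a fiber of $\pi$, and a subscheme of a line is called \emph{collinear}. The length of a finite scheme $Z$ is $\ell(Z)$. A line bundle $L$ \emph{separates} $Z$ if $H^0(L)\to H^0(L|_Z)$ is onto. It is \emph{$k$-very ample} if it separates all subschemes of length $k+1$. It is \emph{$k$-jet ample} if it separates the subscheme with ideal $\mm_{x_0}\cdots\mm_{x_k}$ for all points $x_0,\dots,x_k$, distinct or not.

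\medskip
The theorems of Lefschetz and Ohbuchi, with their higher order version due to Bauer and Szemberg, read as follows.

\begin{Theorem}[\cite{Oh}, \cite{BS}]\label{oldth}
Let $L$ be an ample line bundle on $A$ and $n\geq2$. Then $nL$ is $(n-2)$-jet ample, and it is $(n-1)$-jet ample if $|L|$ has no base divisor. If $|L|$ has a base divisor, then $2L$ is not very ample.
\end{Theorem}

Zhang \cite{Zh} considered $P=\PP(E)$ for an arbitrary $IT^0$ vector bundle $E$. He proved that $\OO_P(3)$ is very ample and that $|\OO_P(2)|$ defines a morphism $\phi$, and he classified the bundles for which $\phi$ is not birational. Here we decide when $\phi$ is an embedding, and compute the order of very ampleness of every $\OO_P(n)$ with $n\geq 2$.

Let $\delta$ be the least positive dimension of a subvariety $Y\subset P$ such that $(Y,\OO_P(1)|_Y)$ is a principally polarized Abelian variety, and put $d_n=\delta(n-2)$. If there is no such $Y$, put $\delta=\infty$ and $d_n=\infty$ for all $n\geq2$.

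\begin{Theorem}\label{key}
Let $E\neq0$ be an $IT^0$ vector bundle on $A$, $P=\PP(E)$ and $n\geq2$.
\begin{itemize}
\item[(i)] If $\rk E\geq2$, then $\OO_P(n)$ is $k$-very ample if and only if $k\leq\min\{n,d_n\}$.
\item[(ii)] A subscheme $Z\subset P$ of length at most $\min\{2n-2,d_n\}+1$ is separated by $\OO_P(n)$ if and only if it has no collinear subscheme of length $n+2$.
\item[(iii)] For $k\leq n-1$, the line bundle $\OO_P(n)$ is $k$-jet ample if and only if $k\leq d_n$.
\end{itemize}
In particular $\phi$ is an embedding if and only if $\delta=\infty$, and then $\phi(P)$ has no trisecant line.
\end{Theorem}

Thus for $\rk E\geq 2$ the largest $k$ such that $\OO_P(n)$ is $k$-very ample is given by
\[
\begin{array}{c|cccc}
 & \delta=1&\delta=2&3\leq\delta<\infty&\delta=\infty\\ \hline
n=2&0&0&0&2\\
n=3&1&2&3&3\\
n\geq4&n-2&n&n&n
\end{array}
\]
For $n\geq3$ the hypothesis $IT^0$ can be weakened, if the exceptions are described by curves.

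\begin{Theorem}\label{mreg}
Let $E$ be an M-regular vector bundle of rank at least $2$ on $A$, $P=\PP(E)$ and $n\geq3$. The largest $k$ such that $\OO_P(n)$ is $k$-very ample equals
\begin{itemize}
\item[(i)] $n-2$, if $P$ contains an elliptic curve of degree $1$;
\item[(ii)] $2$, if $n=3$ and $P$ contains a smooth curve of genus $2$ and degree $2$, but no elliptic curve of degree $1$;
\item[(iii)] $n$, in all other cases.
\end{itemize}
Moreover $\OO_P(n)$ is $(n-2)$-jet ample, and it is $(n-1)$-jet ample except in case (i).
\end{Theorem}

\begin{Remark}
The length in Theorem \ref{key} (ii) is optimal in terms of $n$ and $\delta$ (Remark \ref{opt}). The criterion for $n=2$ is false for M-regular bundles (Remark \ref{counter}). We do not treat the $n$-jet ampleness of $\OO_P(n)$, which forces $\Sym^nE$ to be globally generated.
\end{Remark}

\begin{Remark}
For line bundles, Theorem \ref{oldth} was refined in \cite{Fu}, \cite{PP2}, \cite{It} and \cite{Ca}. For projective bundles, very ampleness over an elliptic curve is studied in \cite{ABB}. The results of \cite{JT}, and of \cite{Ra} with its appendix by Ito, concern jets or syzygies over a base of any dimension, but they ask that $E$ remain positive after a suitable multiple of a polarization is subtracted. No such margin is assumed here.
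\end{Remark}

\begin{Remark}
As in \cite{Zh}, we view points of $P$ through the Fourier-Mukai transform, and we use the reducible sections of Pareschi and Popa \cite{PP3}. To a finite scheme $Z$ we attach a sheaf $F_Z$ on $\hA$. For a principal polarization this is the twisted ideal sheaf of the theta-dual of $Z$ (cf. \cite{GL}). The main step compares these sheaves for two residual subschemes, in the spirit of the theorem on tensor products of $k$-very ample line bundles in \cite{HTT}. Proposition \ref{tri} adapts the classical link between trisecants of a Kummer variety and reducible intersections of theta divisors (\cite{BL}, Ch. 11), and Section \ref{pfmreg} uses Reider's method \cite{Re}.
\end{Remark}

\section{Definitions and technical results}\label{tool}

\begin{Definition}
A coherent sheaf $\mathcal G$ on $A$ is M-regular if for all $i>0$ the locus $\{\xi\in\hA\mid H^i(\mathcal G\otimes\xi)\neq0\}$ has codimension $>i$. It is $IT^0$ if these loci are empty. We put $\mathcal G^\dagger=R\mathcal Hom(R\Phi_{\mathcal P}(\mathcal G),\OO_{\hA})$.
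\end{Definition}

\begin{Theorem}[\cite{Mu}, Thm. 2.2; \cite{PP3}, Thm. 2.3, Prop. 2.8, 3.1]\label{Mu}
Let $\mathcal G,\mathcal G'$ be M-regular sheaves on $A$.
\begin{itemize}
\item[(i)] $\mathcal G^\dagger$ is a torsion free sheaf, and $\Hom(\mathcal G,\mathcal G')\cong\Hom(\mathcal G'^\dagger,\mathcal G^\dagger)$.
\item[(ii)] If $\mathcal G$ is $IT^0$, then $\mathcal G^\dagger$ is a vector bundle with fiber $H^0(\mathcal G\otimes\xi)^*$ at $\xi$. If $\mathcal G$ has finite length, then $\mathcal G^\dagger$ is an iterated extension of elements of $\Pic^0(\hA)$.
\item[(iii)] Every ample line bundle $H$ on $\hA$ equals $G^\dagger$ for an $IT^0$ vector bundle $G$ with $\rk G=\chi(H)$ and $\chi(G)=1$.
\item[(iv)] Tensor products, hence symmetric powers, of $IT^0$ vector bundles are $IT^0$.
\end{itemize}
\end{Theorem}

Let $D$ be an effective divisor on an Abelian variety $X$, and $M\equiv D$ a line bundle. We denote by $\kappa(D)=\kappa(M)$ the rank of the semipositive Hermitian form $c_1(M)$. The following facts are standard (\cite{BL}, Sec. 3.3, 3.4, 4.1).
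\begin{itemize}
\item The translations preserving $D$ form a closed subgroup of codimension $\kappa(D)$, and so do those preserving $M$.
\item $H^i(X,M^{-1})=0$ for $i<\kappa(M)$.
\item $M\equiv q^*\Theta$ for a surjective homomorphism $q$ onto a principally polarized Abelian variety $(S,\Theta)$ of dimension $\kappa(M)$.
\end{itemize}

\begin{Lemma}\label{sub}
Let $E$ be an M-regular vector bundle on $A$ and $\alpha\in\Pic^0(\hA)$. Let $q:\hA\to S$ be a surjective homomorphism, and $\Theta$ a line bundle defining a principal polarization on $S\neq0$.
\begin{itemize}
\item[(i)] If $q^*\Theta\otimes\alpha$ embeds in $E^\dagger$, then $\PP(E)$ contains an Abelian variety of dimension $\dim S$ on which $\OO(1)$ is a principal polarization.
\item[(ii)] Suppose that $(S,\Theta)$ is the Jacobian of a smooth curve of genus $2$, and that $q^*(I_w\otimes\Theta)\otimes\alpha$ embeds in $E^\dagger$ for some point $w\in S$. Then $\PP(E)$ contains a smooth curve of genus $2$ and degree $2$.
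\end{itemize}
\end{Lemma}
\begin{proof}
Let $N$ be the line bundle on $\hat S$ with $N^\dagger=\Theta$. It defines the dual principal polarization. In case (i) put $\mathcal G=N$. In case (ii) let $C$ be the curve in $|N\otimes w|$ and put $\mathcal G=N|_C$. The sequence $0\to w^{-1}\to N\to\mathcal G\to0$ shows that $\mathcal G$ is M-regular and that $\mathcal G^\dagger=I_w\otimes\Theta$.

Let $f:\hat S\to A$ be the dual of $q$ followed by a translation. Then $f$ is finite and $f_*\mathcal G$ is M-regular. By flat base change, $(f_*\mathcal G)^\dagger\cong q^*\mathcal G^\dagger\otimes\alpha$ for a suitable translation. So the given embedding comes from a map $E\to f_*\mathcal G$. This map is onto: otherwise some nonzero map $f_*\mathcal G\to\CC(a)$ would kill its image, and the nonzero map $\CC(a)^\dagger\to(f_*\mathcal G)^\dagger$ would become zero in $E^\dagger$. Since $f$ is finite, the support of $\mathcal G$ embeds in $\PP(f_*\mathcal G)\subset\PP(E)$, and $\OO(1)$ restricts to $\mathcal G$.
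\end{proof}

\begin{Lemma}\label{curve}
If $\PP(E)$ contains a smooth curve $C$ of genus $h\geq1$ and degree $h$, then for $n\geq3$ the line bundle $\OO(n)$ is not $(h(n-2)+1)$-very ample.
\end{Lemma}
\begin{proof}
The line bundle $\OO_C(n)\otimes\omega_C^{-1}$ has degree $h(n-2)+2\geq h$, so it has an effective divisor $Z$. As $H^1(\OO_C(n))=0\neq H^1(\OO_C(n)(-Z))$, the scheme $Z$ is not separated.
\end{proof}

\begin{Lemma}\label{geo}
Let $C,C'$ be prime divisors on an Abelian variety $X$ with $\kappa(C),\kappa(C')\geq d$. Let $W\subset X$ be closed of codimension at least $2$, and let $T\subset X$ be an irreducible closed subset. Suppose that
$$C\cap(\gamma-C')\subset W\cup(\gamma-W)$$
as sets, for general $\gamma\in T$. Then $\codim T\geq d-1$.
\end{Lemma}
\begin{proof}
Assume that $\codim T\leq d-2$. Let $K$ be the Abelian subvariety generated by $T-T$, and fix a general $\gamma\in T$. We claim that every component $\Gamma$ of $C\cap(\gamma-C')$ is $K$-invariant.

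Since $\codim\Gamma\leq2$, either $\Gamma$ or $\gamma-\Gamma$ is a component $W_0$ of $W$ of codimension $2$. Then $\gamma-W_0\subset C''$, where $C''$ is $C'$ or $C$. As $\gamma$ is general and $W$ has finitely many components, $T-W_0\subset C''$. If $\dim(T-W_0)=\dim W_0$, then $W_0$ is $K$-invariant, as claimed.

Otherwise $T-W_0=C''$. Let $p$ be a smooth point of $C''$, with tangent hyperplane $H_p\subset\mathrm{Lie}(X)$, and let $T_p$ be a component of $T\cap(p+W_0)$. This intersection is a fiber of $T\times W_0\to C''$, so $\dim T_p\geq\dim T-1$. For $t\in T_p$ we have $T-(t-p)\subset C''$, hence the tangent space of $T_p$ at $t$ lies in $H_p$. By generic smoothness, the Abelian subvariety generated by $T_p-T_p$ has its Lie algebra in $H_p$. Its codimension is at most $d-1$. There are only countably many Abelian subvarieties, so one of them occurs for a dense set of $p$. Its vector fields are then tangent to $C''$, and $\kappa(C'')\leq d-1$. This contradiction proves the claim.

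Since $\codim K\leq d-2$, the Hermitian forms of $C$ and $C'$ have rank at least $2$ on $K$. So the product of their classes is nonzero on $K$, and $C\cap(\gamma-C')$ meets every coset of $K$. Being $K$-invariant, it is all of $X$, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{pfkey}

In this section $E\neq0$ is an $IT^0$ vector bundle and $P=\PP(E)$. For a finite subscheme $Z\subset P$ and $a\geq1$, the restriction $\Sym^aE\to\pi_*\OO_Z(a)$ induces a map of vector bundles on $\hA$,
$$e^a_Z:\ U^a_Z:=(\pi_*\OO_Z(a))^\dagger\longrightarrow F^a:=(\Sym^aE)^\dagger .$$
Let $F^a_Z$ be its image, $\mathcal C_a(Z)$ the cokernel of its transpose, and $\Sigma_a(Z)=\Supp\mathcal C_a(Z)$. Then
$$\Sigma_a(Z)=\{\gamma\in\hA\mid \OO_P(a)\otimes\gamma\text{ does not separate }Z\}.$$
We omit the superscript when $a=1$. If $Y\subset Z$, then $U^a_Y$ is a subbundle of $U^a_Z$, and $F^a_Y\subset F^a_Z$.

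For a point $x\in P$, the map $e_x$ is nonzero by Theorem \ref{Mu} (i). Let $D_x$ be the largest divisor along which it vanishes. Its support is the divisorial part of $\Sigma_1(x)$.

We call $Z$ \emph{thin} if $\rk F_Z=1$. In this case $M_Z:=F_Z^{**}\subset F$ is a line bundle. For $x\in Z$, the map $U_x\to M_Z$ vanishes along a divisor $D_{x,Z}\leq D_x$, and $D_{x,Z}\equiv M_Z$. For any finite $Z$ we put
$$\kappa(Z)=\min\{\kappa(M_Y)\mid Y\subset Z\text{ is thin of length }2\},$$
with $\min\emptyset=\infty$. This number does not decrease when $Z$ is replaced by a subscheme.

\subsection{Relations and residual schemes}

\begin{Lemma}\label{span}
Let $Y\subsetneq Z$ with $0\leq\ell(Y)\leq2$. If $\ell(Y)=2$, assume that $\kappa(Y)\geq2$ and that $Z$ is not collinear. Then $F_Z/F_Y\neq0$, and its support has codimension at most $\ell(Y)$.
\end{Lemma}
\begin{proof}
The kernel $N$ of $e_Y$ is zero unless $Y$ is thin of length $2$, and in that case $N\cong\det U_Y\otimes M_Y^{-1}$. So $F/F_Y$ has a locally free resolution of length at most $\ell(Y)$. By the Auslander-Buchsbaum formula, its associated points have codimension at most $\ell(Y)$. It remains to show that $F_Z\neq F_Y$.

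Suppose that $F_Z=F_Y$. We have $\Ext^1(U_Z,N)=0$, because $H^1(N\otimes\alpha)=0$ for all $\alpha\in\Pic^0(\hA)$. Hence $e_Z$ factors through $e_Y$. By Theorem \ref{Mu} (i), the map $E\to\pi_*\OO_Z(1)$ factors through $\pi_*\OO_Y(1)$. So its image $\mathcal T$ has length at most $\ell(Y)$, and $Z\subset\PP(\mathcal T)$. If $\mathcal T$ is locally cyclic, then $\PP(\mathcal T)$ has length at most $\ell(Y)$. If not, then $\mathcal T\cong\CC(a)^{\oplus2}$ and $\PP(\mathcal T)$ is a line. Both cases are excluded.
\end{proof}

In particular $D_{x,Z}\neq0$ if $Z$ is thin of length at least $2$. Apply Lemma \ref{sub} (i) to the line bundles $M_Y\subset F$, and to $U_x(C)\subset F$ for a component $C$ of $D_x$. We obtain
\begin{equation}\label{kd}
\kappa(Z)\geq\delta\ \text{ for every }Z,\qquad \kappa(C)\geq\delta\ \text{ for every component $C$ of }D_x.
\end{equation}
We also note that, for a line $\Lambda$,
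\begin{equation}\label{line}
F_Y=F_{Y'}\quad\text{if } Y\subset Y'\subset\Lambda\text{ and }\ell(Y)=2,
\end{equation}
since $E\to\pi_*\OO_{Y'}(1)$ factors through $\pi_*\OO_\Lambda(1)\cong\pi_*\OO_Y(1)$.

\begin{Definition}
A relation of type $(n,\gamma)$ on a finite scheme $\emptyset\neq Z\subset P$ is a linear form $\lambda$ on $H^0(\OO_Z(n)\otimes\gamma)$ which vanishes on the image of $H^0(\OO_P(n)\otimes\gamma)$, and on no nonzero $\OO_Z$-submodule.
\end{Definition}

If $\gamma\in\Sigma_n(Z)$, then some subscheme of $Z$ carries a relation of type $(n,\gamma)$. Indeed, take a nonzero form vanishing on the image, and divide by the largest submodule of its kernel.

Suppose that $Z$ carries a relation $\lambda$, and put $R=H^0(\OO_Z)$. After a trivialization, $(s,t)\mapsto\lambda(st)$ is a perfect pairing on $R$, and the orthogonal of an ideal is its annihilator. For $Z'\subset Z$, the \emph{residual} scheme $Z''\subset Z$ is defined by $I_{Z''}=\Ann I_{Z'}$. Then $\ell(Z')+\ell(Z'')=\ell(Z)$, and $Z'$ is residual to $Z''$.

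\begin{Lemma}\label{link}
Let $Z$ carry a relation of type $(a+b,\gamma)$ with $a,b\geq1$, and let $Z',Z''$ be residual subschemes. Put $\iota(\xi)=\gamma-\xi$. Then $F^a_Z/F^a_{Z'}$ is a quotient of $\iota^*\mathcal C_b(Z'')$. In particular
$$\Supp(F^a_Z/F^a_{Z'})\subset\gamma-\Sigma_b(Z'').$$
\end{Lemma}
\begin{proof}
We have $\mathcal P\otimes(1\times\iota)^*\mathcal P\cong p_A^*\gamma$. So the perfect pairings $\lambda(st)$ between $H^0(\OO_Z(a)\otimes\xi)$ and $H^0(\OO_Z(b)\otimes(\gamma-\xi))$ give an isomorphism $\iota^*(U^b_Z)^*\cong U^a_Z$. The composition
$$\iota^*(F^b)^*\longrightarrow\iota^*(U^b_Z)^*\cong U^a_Z\longrightarrow F^a$$
vanishes on every fiber, because $\lambda$ kills products of global sections. Hence it is zero. The form $s\mapsto\lambda(st)$ kills the sections vanishing on $Z'$ exactly when $t$ vanishes on $Z''$. Therefore $U^a_Z/U^a_{Z'}\cong\iota^*(U^b_{Z''})^*$, and the surjection of this bundle onto $F^a_Z/F^a_{Z'}$ factors through $\iota^*\mathcal C_b(Z'')$.
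\end{proof}

For thin $Z$ we shall write relations explicitly. Let $V\to\hA$ be the universal cover. The line bundle given by $\xi\in V$ is attached to a character of $\pi_1(A)$ which depends holomorphically and multiplicatively on $\xi$. So a lift of $Z\to A$ to the universal cover of $A$ trivializes all the $\xi|_Z$, compatibly with tensor products. Trivialize also $\OO_Z(1)$ and the pull-back of $M_Z$ to $V$. Then $e_Z:U_Z\to M_Z$ becomes a holomorphic map
$$\theta:V\to R,$$
which is nonzero outside a set of codimension $2$. For general $\xi$, the vector $\theta(\xi)$ spans the image of $H^0(\OO_P(1)\otimes\xi)$ in $R$. By continuity, a relation of type $(n,\gamma)$, with $n\geq 2$ and $\gamma$ lifted to $V$, satisfies
\begin{equation}\label{theta}
\lambda(\theta(\xi_1)\cdots\theta(\xi_n))=0\quad\text{whenever }\xi_1+\dots+\xi_n=\gamma .
\end{equation}
Put $c(\xi)=\dim R/\theta(\xi)R$. This function descends to $\hA$ and is upper semicontinuous in the Zariski topology. It is positive exactly on $\bigcup_{x\in Z}D_{x,Z}$.

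\subsection{Secants and trisecants for $\OO_P(2)$}

For a finite scheme $Z$, let $\Xi(Z)$ be the set of $\gamma$ such that $D_x$ and $\gamma-D_y$ have a common component for some $x,y\in Z$. By \eqref{kd} it is closed of codimension at least $\delta$.

\begin{Lemma}\label{sec}
Let $Z\subset P$ be finite.
\begin{itemize}
\item[(i)] $\Sigma_2(x)=\emptyset$ for every point $x$.
\item[(ii)] If $\ell(Y)=2$ and $\Sigma_2(Y)\neq\emptyset$, then $Y$ is thin. The union of the $\Sigma_2(Y)$, over all $Y\subset Z$ of length $2$, lies in a closed subset of $\Xi(Z)$ which has codimension at least $\kappa(Z)$ in $\hA$.
\item[(iii)] If $Z$ is collinear of length $3$, then $\codim\Sigma_2(Z)\geq\kappa(Z)$.
\end{itemize}
\end{Lemma}
\begin{proof}
If $Y$ carries a relation of type $(2,\gamma)$, then Lemma \ref{link} for the residual pair $\emptyset,Y$ gives $\Sigma_1(Y)=\hA$. This is impossible for a point, whence (i).

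Let $\ell(Y)=2$ and $\gamma\in\Sigma_2(Y)$. By (i), $Y$ itself carries a relation, so $\Sigma_1(Y)=\hA$ and $Y$ is thin. Let $x,y$ be residual points of $Y$. The support of $F_Y/F_x$ contains $D_{x,Y}$. By Lemma \ref{link}, $\gamma-\Supp D_{x,Y}\subset\Supp D_y$. This confines $\gamma$ to finitely many cosets of the stabilizer of $D_{x,Y}$. As $Y$ varies, only finitely many divisors $0\neq D_{x,Y}\leq D_x$ occur. This proves (ii).

For (iii), let $Y\subset Z\subset\Lambda$ with $\ell(Y)=2$, and put $H=H^0(\OO_\Lambda(1))$. Let $H_\xi\subset H$ be the image of $H^0(\OO_P(1)\otimes\xi)$. Since $H^0(\OO_Z(2))=\Sym^2H$, a point $\gamma\in\Sigma_2(Z)$ gives a nonzero symmetric form on $H$ for which $H_\xi\perp H_{\gamma-\xi}$ for all $\xi$. So $Y$ is thin. The rational map $h:\xi\mapsto H_\xi$ to $\PP^1$ is defined by two sections, without common divisor, of a line bundle $M'\equiv M_Y$. As $M'$ is not trivial, $h$ is not constant, and so the form is nondegenerate. Thus $h\circ\iota$ and $h$ differ by an automorphism of $\PP^1$, where $\iota(\xi)=\gamma-\xi$. Hence $\iota^*M'\cong M'$, and any two such $\gamma$ differ by a translation preserving $M'$.
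\end{proof}

\begin{Proposition}\label{tri}
If $\ell(Z)\leq3$, then $\codim\Sigma_2(Z)\geq\delta-1$. In particular $\Sigma_2(Z)=\emptyset$ if $\delta=\infty$.
\end{Proposition}
\begin{proof}
It suffices to treat a component $T$ of $\Sigma_2(Z)$ not contained in $\Xi(Z)$. Let $\gamma\in T\setminus\Xi(Z)$. By Lemma \ref{sec}, $\ell(Z)=3$ and $Z$ itself carries a relation $\lambda$ of type $(2,\gamma)$. Its local rings are Gorenstein of length at most $3$, hence of the form $\CC[t]/(t^m)$.

Let $Y$ be residual to a point $z\in Z$. Since $\Sigma_1(z)\neq\hA$, Lemma \ref{link} gives $\rk F_Z=\rk F_Y$. If this rank were $2$, then $\Sigma_1(Y)\neq\hA$, and the same lemma would give $\rk F_Z=\rk F_z=1$. So $Z$ is thin. The divisors $D_{x,Z}$ are nonzero, and therefore $\delta<\infty$.

By \eqref{theta}, the ideal $\theta(\xi)\theta(\gamma-\xi)R$ never has length one, since $\lambda$ would vanish on it. Put $W=\{c\geq2\}$, which does not depend on $\gamma$. Suppose that $W$ contains a prime divisor. At its general point $\xi$ the ideal $\theta(\xi)R$ has length one, and $\theta(\gamma-\xi)$ is a unit because $\gamma\notin\Xi(Z)$. This is impossible, so $\codim W\geq2$.

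Write the cycle of $Z$ as $x+y+z$, and choose components $C$ of $D_{x,Z}$ and $C'$ of $D_{y,Z}$. If $\xi\in C\setminus W$ and $\gamma-\xi\in C'\setminus W$, then $\theta(\xi)\theta(\gamma-\xi)R=\mm_x\mm_y$ has length one. Hence
$$C\cap(\gamma-C')\subset W\cup(\gamma-W).$$
Now \eqref{kd} and Lemma \ref{geo} give $\codim T\geq\delta-1$.
\end{proof}

\subsection{Passing from $\OO_P(n-1)$ to $\OO_P(n)$}

Let $o(Z)=\sum_{x\in Z}k_x$, where $k_x$ is the least integer with $\mm_x^{k_x}\OO_{Z,x}=0$. Then $o(Z)\leq\ell(Z)$. A line bundle is $k$-jet ample if and only if it separates all $Z$ with $o(Z)\leq k+1$.

\begin{Proposition}\label{jet}
Let $n\geq2$.
\begin{itemize}
\item[(i)] If $o(Z)\leq n-1$, then $\Sigma_n(Z)=\emptyset$.
\item[(ii)] Suppose that $\kappa(Z)\geq2$, and that either $o(Z)\leq n$, or $Z$ is collinear with $\ell(Z)\leq n+1$. If $n=2$, then $\codim\Sigma_2(Z)\geq\kappa(Z)$. If $n\geq3$, then $\Sigma_n(Z)=\emptyset$.
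\end{itemize}
\end{Proposition}
\begin{proof}
The hypotheses pass to subschemes. If $Z$ carries a relation and $x\in Z$, then $\Ann\mm_x$ has length one, so it is the last nonzero power of the maximal ideal of $\OO_{Z,x}$. It follows that the scheme $Z''$ residual to $x$ has $o(Z'')=o(Z)-1$, and that $\ell(Z)=o(Z)$ if $o(Z)\leq2$. So the case $n=2$ follows from Lemma \ref{sec}.

Let $n\geq3$, and suppose that $Z$ carries a relation of type $(n,\gamma)$. Take $Z'=\emptyset$ if $\ell(Z)=1$, and let $Z'$ be a point of $Z$ otherwise. Lemmas \ref{span} and \ref{link} give $\codim\Sigma_{n-1}(Z'')\leq1$. But $Z''$ satisfies the hypothesis for $n-1$, so this contradicts the induction hypothesis.
\end{proof}

We call $Z$ \emph{$n$-admissible} if it has no collinear subscheme of length $n+2$.

\begin{Lemma}\label{step}
Let $n\geq3$. Let $Z$ be $n$-admissible with $\kappa(Z)\geq2$ and $\ell(Z)\leq2n+1$, and suppose that it carries a relation of type $(n,\gamma)$. Then there is an $(n-1)$-admissible $Z''\subset Z$ with
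$$\ell(Z'')\leq\ell(Z)-2\quad\text{and}\quad\codim\Sigma_{n-1}(Z'')\leq2.$$
If $Z$ has a collinear subscheme of length $3$, we can take $\ell(Z'')\leq\ell(Z)-3$.
\end{Lemma}
\begin{proof}
By Proposition \ref{jet}, $Z$ is not collinear and $\ell(Z)>n$. Let $m$ be the largest length of a collinear subscheme of $Z$, with $m=0$ if $P$ has no lines. If $m\geq2$, let $Z'$ be such a subscheme. Otherwise let $Z'$ be any subscheme of length $2$. By \eqref{line} and Lemma \ref{span}, the support of $F_Z/F_{Z'}$ has codimension at most $2$. By Lemma \ref{link}, so has $\Sigma_{n-1}(Z'')$ for the residual scheme $Z''$. If $m\leq n$, then $Z''$ is clearly $(n-1)$-admissible. If $m=n+1$, it is so because $\ell(Z'')\leq n$.
\end{proof}

Starting from Lemma \ref{sec} (i), induction on $n$ gives the following.

\begin{Corollary}\label{two}
Let $n\geq2$. If $Z$ is $n$-admissible, $\kappa(Z)\geq2$ and $\ell(Z)\leq2n-3$, then $\Sigma_n(Z)=\emptyset$.
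\end{Corollary}

\subsection{End of the proof}

We begin with (ii). Clearly only $n$-admissible schemes can be separated. Put $b_n=\min\{2n-2,d_n\}+1$. We show by induction on $n$ that no $n$-admissible $Z$ with $\ell(Z)\leq b_n$ carries a relation of type $(n,\gamma)$, for any $\gamma$.

If $\delta=1$, this is Proposition \ref{jet} (i). Let $\delta\geq2$, so that $\kappa(Z)\geq2$ by \eqref{kd}. The case $n=2$ follows from Lemma \ref{sec} (i) and Proposition \ref{tri}. Lemma \ref{step} gives the inductive step whenever $b_n=b_{n-1}+2$. This leaves three cases. In each of them suppose that $Z$ carries a relation.

\textbf{Case $n=3$, $4\leq\delta<\infty$, $b_n=5$:} Lemma \ref{step} gives a scheme $Z''$ of length at most $3$ with $\codim\Sigma_2(Z'')\leq2$. This contradicts Proposition \ref{tri}.

\textbf{Case $n=3$, $\delta=3$, $b_n=4$:} Here $\ell(Z)=4$ by Corollary \ref{two}. Let $Z''$ be residual to a point. Lemmas \ref{span} and \ref{link} give $\codim\Sigma_2(Z'')\leq1$, again contradicting Proposition \ref{tri}.

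\textbf{Case $n=4$, $\delta=3$, $b_n=7$:} By Lemma \ref{step} and the previous case, $\ell(Z)=7$ and $Z$ has no collinear subscheme of length $3$. Choose residual subschemes $Z',Z''$ of lengths $3$ and $4$, and choose $Y\subset Z''$ of length $3$. By Proposition \ref{tri}, $e^2_Y$ is injective on the fibers outside a set of codimension $2$. Hence $F^2_Y\cong U^2_Y$, and $F^2/F^2_Y$ is torsion free.

If $F^2_{Z''}$ had rank $3$, it would therefore equal $F^2_Y$, and $\Sym^2E\to\pi_*\OO_{Z''}(2)$ would factor through a sheaf of length $3$. But this map is onto by Nakayama's lemma, since in a projective space quadrics separate every $2$-admissible scheme of length at most $4$. So $\rk F^2_{Z''}=4$, that is, $\Sigma_2(Z'')\neq\hA$. Lemma \ref{link} with $a=b=2$ now gives $\rk F^2_Z=\rk F^2_{Z'}\leq3$. This is absurd, as $F^2_{Z''}\subset F^2_Z$.

\medskip
This proves (ii). The ``if'' part of (i) follows, because $n\leq2n-2$ and schemes of length at most $n+1$ are $n$-admissible. The ``if'' part of (iii) follows from Proposition \ref{jet} and \eqref{kd}, since $n-1\leq d_n$ means that $\delta=\infty$, or that $n\geq3$ and $\delta\geq2$.

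For the converses, note that $\OO_P(n)$ is not $(n+1)$-very ample if $P$ contains a line. It remains to see that $\OO_P(n)$ is not $(d_n+1)$-very ample when $d_n<n$. Let $Y\subset P$ be a principally polarized Abelian variety of dimension $\delta$. If $n=2$, then $\OO_P(2)|_Y$ is not very ample. If $n\geq3$, then $d_n<n$ forces $\delta\leq2$. By the minimality of $\delta$, the variety $Y$ is an elliptic curve or the Jacobian of a smooth curve of genus $2$, and Lemma \ref{curve} applies with $h=\delta$. The last assertion of the theorem is the case $n=2$ of (ii) and (iii). \qed

\begin{Remark}\label{opt}
For all $n$ and $\delta$ the length $b_n$ cannot be increased. If $d_n<2n-2$, let $E$ be a principal polarization on a simple Jacobian of dimension $\delta$, and use Lemma \ref{curve} when $n\geq3$. Otherwise let $E$ be the exterior product of this line bundle, omitted if $\delta=\infty$, with a line bundle $L$ of degree $2$ on an elliptic curve. A divisor in $|nL|$ on a copy of this curve has length $2n$ and is not separated.
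\end{Remark}

\section{Proof of Theorem \ref{mreg}}\label{pfmreg}

\subsection{Four points and $\OO_P(3)$}

In this subsection $E$ is still an $IT^0$ vector bundle, and we keep the notation of Section \ref{pfkey}.

\begin{Proposition}\label{four}
Let $Z$ be a scheme of length $4$ with $\kappa(Z)\geq2$ which carries a relation $\lambda$ of type $(3,\gamma)$. Then $F_Z\cong q^*(I_w\otimes\Theta)\otimes\alpha$, with $q,\Theta,w,\alpha$ as in Lemma \ref{sub} (ii).
\end{Proposition}
\begin{proof}
\textbf{Step 1: $Z$ is thin.} By Proposition \ref{jet}, $o(Z)=4$. So the local rings of $Z$ have the form $\CC[t]/(t^m)$, and $Z$ has finitely many subschemes. By Lemmas \ref{step} and \ref{sec} (i), it has no collinear subscheme of length $3$. Lemma \ref{span} then gives
\begin{equation}\label{strict}
F_Y\neq F_{Y'}\quad\text{whenever } Y\subsetneq Y'\subset Z\text{ and }\ell(Y)\leq2 .
\end{equation}

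Let $Z',Z''$ be residual subschemes of length $2$. The support of $F_Z/F_{Z'}$ has codimension at most $2$ and lies in $\gamma-\Sigma_2(Z'')$. By Lemma \ref{sec} (ii), $Z''$ is thin, $\kappa(M_{Z''})=2$, and this support has codimension exactly $2$. Every subscheme of length $2$ can play either role. Hence $Z$ is thin, $M_Z=M_{Z'}$ for all $Z'$ of length $2$, and $\kappa(M_Z)=2$. In particular $c\leq1$ outside a set of codimension $2$.

\textbf{Step 2: the stabilizer.} For $\emptyset\neq Y\subset Z$, let $\theta_Y$ be the restriction of $\theta$ to $Y$. It defines a relative divisor $\mathcal D_Y\subset Y\times\hA$. Let $G_Y\subset\hA$ be the closed subgroup of translations preserving $\mathcal D_Y$. A vector $v\in V$ lies over $G_Y$ if and only if
\begin{equation}\label{inv}
\theta_Y(\xi+v)=h(\xi)\,u\,\theta_Y(\xi)
\end{equation}
for a nowhere vanishing scalar function $h$ and a constant unit $u$ of $\OO_Y$. Indeed, if $\mathcal D_Y$ is preserved, then $\theta_Y(\xi+v)/\theta_Y(\xi)$ is a nowhere vanishing section of $\OO_Y\boxtimes(t_v^*M_Z\otimes M_Z^{-1})$, and $\hA$ is compact.

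We claim that $G_Y=G_Z$ if $\ell(Y)\geq2$. It suffices to show that \eqref{inv} extends from $Y$ to a scheme $Y'$ with $Y\subset Y'\subset Z$ and $\ell(Y')=\ell(Y)+1$. Let $\epsilon$ span the ideal of $Y$ in $Y'$, and lift $u$ to a unit on $Y'$. Then
$$\theta_{Y'}(\xi+v)=h(\xi)\,u\,(1+\nu(\xi)\epsilon)\,\theta_{Y'}(\xi)$$
for a meromorphic function $\nu$ on $V$, and we must show that $\nu$ is constant.

If $Y'=Z$, let $\zeta\in V$ be general. If $Y'$ is residual to a point $x$, let $\zeta$ lie over a general point of any component of $D_{x,Z}$. In both cases $\Ann\theta(\zeta)=I_{Y'}$. So $\lambda_\zeta(s)=\lambda(\theta(\zeta)s)$ is a form on $\OO_{Y'}$ with $\lambda_\zeta(\epsilon)\neq0$. For $\xi_1+\xi_2=\gamma-v-\zeta$ it kills both $\theta(\xi_1+v)\theta(\xi_2)$ and $\theta(\xi_1)\theta(\xi_2+v)$, by \eqref{theta}. Thus it kills $s(1+\nu(\xi_1)\epsilon)$ and $s(1+\nu(\xi_2)\epsilon)$, where $s=u\theta(\xi_1)\theta(\xi_2)$ is a unit for general $\xi_1$. Subtracting, we get
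$$\nu(\xi)=\nu(\gamma-v-\zeta-\xi).$$
So $\nu$ is invariant under the differences $\zeta-\zeta'$ of any two allowed vectors. These differences fill an open subset of $V$, because a divisor with $\kappa=2$ has smooth points of its support with distinct tangent hyperplanes. Hence $\nu$ is constant, and the claim follows. We write $G=G_Z$.

\textbf{Step 3: descent to a surface.} Let $q:\hA\to S=\hA/G$ be the quotient map. The divisor $\mathcal D_Z$ descends to a relative divisor $\bar{\mathcal D}\subset Z\times S$. Write $\OO(\bar{\mathcal D})=\mathcal Q\otimes p_S^*M$, where $M$ is a line bundle on $S$ and $\mathcal Q$ lies fiberwise in $\Pic^0(S)$. For $Y\subset Z$ put $\bar U_Y=(p_{S*}(\mathcal Q|_{Y\times S}))^*$. The equation of $\bar{\mathcal D}$ gives maps $\bar e_Y:\bar U_Y\to M$, with images $\bar F_Y=I_{W_Y}\otimes M$. The ideal $I_{W_Y}$ is generated by the coefficients of a local equation of $\bar{\mathcal D}$ over $Y$. So $F_Y\cong q^*\bar F_Y\otimes\alpha$, compatibly with inclusions, where $\alpha=M_Z\otimes q^*M^{-1}\in\Pic^0(\hA)$.

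Fix residual subschemes $Z',Z''$ of length $2$. We claim that
\begin{equation}\label{one}
\bar F_Z/\bar F_{Z'}\cong\CC(p)\quad\text{for a point }p\in S.
\end{equation}
The group $\OO_{Z''}^\times/\CC^\times$ is $\CC^\times$ or $\CC$. Denote its law by $*$, and let the meromorphic function $\varphi(\xi)$ be the class of $\theta_{Z''}(\xi)$. As $\theta_{Z''}$ does not vanish along a divisor, \eqref{inv} for $Z''$ says exactly that $\varphi(\xi+v)=c_v*\varphi(\xi)$ for a constant $c_v$.

The sheaf $\mathcal C_2(Z'')$ is locally cyclic by Lemma \ref{sec} (i). Let $\eta_0\in V$ lie over its support, and fix general $\xi,\xi'$. Near $\eta_0$ the sheaf is killed by the determinant of the two sections $\theta_{Z''}(\xi)\theta_{Z''}(\eta-\xi)$ and $\theta_{Z''}(\xi')\theta_{Z''}(\eta-\xi')$. Up to a unit this determinant is
$$\Delta(\eta)=\bigl(\varphi(\xi)*\varphi(\eta-\xi)\bigr)-\bigl(\varphi(\xi')*\varphi(\eta-\xi')\bigr).$$
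From $\Delta(\eta_0)=0$ we see that $\varphi(\xi)*\varphi(\eta_0-\xi)$ is constant. So two points of $\Sigma_2(Z'')$ differ by an element of $G_{Z''}=G$. Next let $v$ be tangent at $\eta_0$ to the scheme-theoretic support, and let $\omega$ be the pull-back by $\varphi$ of the invariant $1$-form. From $d\Delta(v)=0$ we see that the function $\omega(v)$ is constant. Integrating, we get $v\in\mathrm{Lie}(G)$.

By Lemma \ref{link}, the nonzero sheaf $\bar F_Z/\bar F_{Z'}$ is therefore cyclic, and its scheme-theoretic support is one point with zero tangent space. This proves \eqref{one}. By Step 1, $S$ is a surface and $M$ is ample. The finite scheme $W_{Z'}$ has length $c_2(\bar U_{Z'}^*\otimes M)=(M^2)$. Hence
$$\ell(W_Z)=(M^2)-1>0.$$

\textbf{Step 4: $S$ contains no elliptic curve $C$ with $M\cdot C=1$.} Otherwise $(S,M)$ is a polarized product $C\times C'$. Then $\OO(\bar{\mathcal D})$ is a product of line bundles coming from $Z\times C$ and $Z\times C'$, and the sections of the first form a free $R$-module of rank one. By the K\"unneth formula the equation of $\bar{\mathcal D}$ is a product $\theta_1\theta_2$ of sections on $Z\times C$ and $Z\times C'$. Since $c\leq1$ outside a finite subset of $S$, each value of $\theta_1$ or $\theta_2$ generates an ideal of colength at most $1$ in $R$. So $c\leq2$ everywhere, and $W_Z=\emptyset$. This contradicts Step 3.

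\textbf{Step 5: $(M^2)=2$.} Suppose that $(M^2)\geq4$. Choose $Z'\subset Y\subset Z$ with $\ell(Y)=3$. By \eqref{strict} and \eqref{one}, $\bar F_Y=\bar F_Z$. The kernel $N$ of $\bar e_Y$ is a vector bundle of rank $2$, and the snake lemma gives
$$0\to M^{-1}\otimes\det\bar U_{Z'}\to N\to I_p\otimes(\bar U_Y/\bar U_{Z'})\to0 .$$
Thus $c_1(N)\equiv-M$ and $c_2(N)=1$.

The bundle $N$ is slope semistable with respect to $M$. Indeed, a saturated destabilizing line bundle in $N$ would map nontrivially to the right hand term. So it would be $\equiv-C$ for an effective divisor $C\ni p$, with
$$2\,C\cdot M<(M^2)\quad\text{and}\quad C\cdot(M-C)\leq c_2(N)=1.$$
The Hodge index theorem gives $C\cdot M-1\leq(C^2)<\frac12C\cdot M$. So $C\cdot M=1$ and $(C^2)=0$, against Step 4.

By Bogomolov's inequality, $(M^2)=4$. If $[2]$ denotes multiplication by $2$ on $S$, then $[2]^*N\otimes M^{\otimes2}$ is semistable with vanishing Chern classes. Such a bundle is an iterated extension of irreducible unitary flat bundles (\cite{Si}, Thm. 1, 2), and on $S$ these lie in $\Pic^0(S)$. Hence $H^1(N\otimes\beta)=0$ for every $\beta\in\Pic^0(S)$. In particular the sequence
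$$0\to N\to\ker\bar e_Z\to\beta\to0,\qquad\beta:=\bar U_Z/\bar U_Y,$$
splits, so some nonzero map $\beta\to\bar U_Z$ is killed by $\bar e_Z$.

A nonzero map $\beta\to\bar U_Z$ vanishes nowhere, since $\bar U_Z$ is an iterated extension of elements of $\Pic^0(S)$. So $\Hom(\beta,\bar U_Z)\otimes\beta$ is an $R$-stable subbundle of $\bar U_Z$. As $R$ has finitely many ideals, it equals $\bar U_{Y'}$ for some $Y'\subset Z$. Choose subschemes $\emptyset=Y_0\subset Y_1\subset\dots\subset Y'$ with $\ell(Y_j)=j$. Then $\bar U_{Y_j}\cong\beta^{\oplus j}$. Let $j$ be the first index for which
$$\Hom(\beta,\bar U_{Y_j})\to\Hom(\beta,M)\cong\CC^2$$
is not injective. Then $j\leq3$ and $\bar F_{Y_j}=\bar F_{Y_{j-1}}$, which contradicts \eqref{strict}.

So $M$ is a principal polarization and $W_Z$ is a point. By Step 4, $(S,M)$ is the Jacobian of a smooth curve of genus $2$.
\end{proof}

\subsection{M-regular bundles}

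Now let $E$ and $P$ be as in Theorem \ref{mreg}. The upper bounds for $k$ follow from Lemma \ref{curve} and from the lines in $P$. Lemma \ref{curve} also excludes $(n-1)$-jet ampleness in case (i).

The torsion free sheaf $E^\dagger$ embeds in a direct sum of ample line bundles. By Theorem \ref{Mu}, this embedding comes from a map $E'\to E$ with $E'$ an $IT^0$ vector bundle. The map is onto, by the argument in the proof of Lemma \ref{sub}. We apply the previous results to $P'=\PP(E')\supset P$. For a finite scheme $Z\subset P$ we have $F_Z\subset E^\dagger$, and if $\OO_{P'}(n)$ separates $Z$, then so does $\OO_P(n)$. By Proposition \ref{jet} (i), $\OO_P(n)$ is $(n-2)$-jet ample. This settles case (i).

Suppose that $P$ contains no elliptic curve of degree $1$. We claim that $\kappa(Z)\geq2$ for all finite $Z\subset P$. Otherwise there is a thin $Y\subset P$ of length $2$ with $\kappa(M_Y)=1$. The zero scheme of $U_Y\to M_Y$ has codimension at least $2$, and its class is $c_2(U_Y^*\otimes M_Y)=c_1(M_Y)^2=0$. So it is empty, and $M_Y=F_Y\subset E^\dagger$. Lemma \ref{sub} (i) then gives an elliptic curve of degree $1$ in $P$, a contradiction.

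By Proposition \ref{jet} (ii), $\OO_P(n)$ is $(n-1)$-jet ample. If $n\geq4$, then $n+1\leq2n-3$, and $\OO_P(n)$ is $n$-very ample by Corollary \ref{two}. Finally, if $\OO_P(3)$ is not $3$-very ample, then some $Z\subset P$ of length exactly $4$ carries a relation of type $(3,0)$. By Proposition \ref{four} and Lemma \ref{sub} (ii), $P$ contains a smooth curve of genus $2$ and degree $2$. \qed

\begin{Remark}\label{counter}
The case $n=2$ of Theorem \ref{key} fails for M-regular bundles. Let $\hA$ be an Abelian surface whose N\'eron-Severi group is generated by a symmetric line bundle $M$ of type $(1,3)$, and let $G^\dagger=M$. All translates of $M$ are base point free, so the section $\OO_A\to G$ vanishes nowhere. Then $E=G/\OO_A$ is an M-regular bundle of rank $2$, with $E^\dagger=I_0\otimes M$.

A principally polarized Abelian variety $Y\subset\PP(E)$ of positive dimension would be finite over $A$. It would give a nonzero map from the ample line bundle $(\pi_*\OO_Y(1))^\dagger$ to $I_0\otimes M$, and there is none. So $\delta=\infty$.

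On the other hand $H^0(\Sym^2G)\to H^0(\Sym^2E)$ is onto, since the kernel sheaf is $G$. As $G$ is symmetric with $\chi(G)=1$, the morphism defined by $|\OO_{\PP(G)}(2)|$ is invariant under the involution induced by $-1_A$ (\cite{Zh}, Sec. 3.3). This involution preserves $\PP(E)$, so $|\OO_{\PP(E)}(2)|$ is not even birational.
\end{Remark}

\end{document}
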